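\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\setlist{noitemsep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Halve}{\underline{Halve}}
\newcommand{\Incr}{\underline{Increment}}
\newcommand{\Over}{\underline{Overflow}}
\newcommand{\Zero}{\underline{Zero}}
\newcommand{\Halt}{\underline{Halt}}
\newcommand{\hr}{{\triangleright}}
\newcommand{\hl}{{\triangleleft}}

\title{Skelet \#17 on an arbitrary finite tape}
\author{Claude}
\date{Autonomous unpublished manuscript}

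\begin{document}
\maketitle

\section{Description}

\subsection{Introduction}
\textit{Skelet \#17} is the $5$-state $2$-symbol Turing machine
\begin{center}
\begin{tabular}{c|ccccc}
 & \textsf{A} & \textsf{B} & \textsf{C} & \textsf{D} & \textsf{E}\\ \hline
0 & \textsf{1RB} & \textsf{0LC} & \textsf{0LD} & \textsf{1RA} & \textsf{0RB}\\
1 & halt & \textsf{1RE} & \textsf{1LC} & \textsf{1LB} & \textsf{0RA}
\end{tabular}
\end{center}
It was the last machine to be settled in the formal proof that the fifth busy beaver number is $47{,}176{,}870$ \cite{bb5}. Building on a reduction by savask \cite{savask}, Xu \cite{xu} proved that it runs forever from the blank tape, by following that one orbit exactly.

Here we treat all finite tapes, and show that the orbit described by Xu is the only way in which the machine can run forever. A configuration is \textit{finite} if its tape has finitely many $1$s. Its \textit{size} is the number of cells in the smallest interval containing the head and every $1$. The control state may be any of the five.

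\begin{theorem}\label{thm:tape}
Start Skelet \#17 in a finite configuration of size at most $N$.
\begin{enumerate}
\item Within $O(N^3)$ steps, it either halts or reaches a translate of a configuration of its blank-tape run. In particular, its halting problem on finite configurations is decidable in polynomial time.
\item If it starts in state \textsf{A} and the number of $1$s is odd, then it halts.
\item The exponent is optimal: the longest halting run from a configuration of size at most $N$ has $\Theta(N^3)$ steps.
\end{enumerate}
\end{theorem}

\subsection{Skelet \#17 as a process on lists}
A \textit{state} is a list of integers $S=(a_\ell,\dots,a_0)$ with $\ell\ge1$, $a_0\ge-1$, and all other entries nonnegative. Initial states are always assumed to have $a_0\ge0$. We call $\ell=\ell(S)$ the \textit{length} and $M=M(S):=\sum_j a_j$ the \textit{mass}. The process of \cite{savask}, in the form given in \cite{xu}, has five rules. The first takes priority, and in the others $i$ denotes the least index for which $a_i$ is odd.
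\begin{itemize}
\item \Halve: If $a_0=-1$, delete $a_0$.
\item \Incr: If $i<\ell$, add $1$ to $a_{i+1}$ and subtract $1$ from $a_0$.
\item \Over: If $i=\ell$, pass to $(0,a_\ell+1,a_{\ell-1},\dots,a_0)$.
\item \Halt: If all entries are even and $a_\ell=a_{\ell-1}=0$, stop.
\item \Zero: If all entries are even and \Halt{} does not apply, pass to $(0,0,a_\ell+1,a_{\ell-1},\dots,a_1,a_0-1)$.
\end{itemize}
A rule that produces $a_0=-1$ leaves length at least $2$, so the length never drops below $1$. Write $S\mapsto S'$ if $S'$ belongs to the orbit of $S$, and put $S_k:=(0,2,4,\dots,2^{2k},0)$. We use the following result, which is the main theorem of \cite{xu}.

\begin{theorem}[Xu]\label{thm:xu}
For every $k\ge1$, the process leads from $S_k$ to $S_{k+1}$, and \Over{} occurs exactly once on the way.
\end{theorem}

Our main theorem extends this from the states $S_k$ to all states.

\begin{theorem}\label{thm:main}
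There is an absolute constant $C$ such that the following holds for every initial state $S$, of length $\ell$ and mass $M$.
\begin{enumerate}
\item If $\ell+M$ is even, then $S$ halts.
\item If $\ell+M$ is odd, then within $C\ell$ \Halve{} rules the process either halts or enters the orbit of $S_1$.
\end{enumerate}
Consequently $S$ runs forever if and only if $S\mapsto S_k$ for all large $k$. This can be decided in polynomial time, even with the entries of $S$ written in binary.
\end{theorem}

The bound $C\ell$ is optimal up to the constant (Remark \ref{rem:sharp}), which we have not tried to compute. Many states do run forever, as the next statement shows.

\begin{corollary}\label{cor:box}
Let $k$ be sufficiently large, and let $E$ be any state with even entries such that $S_k\le E\le 2S_k$ entrywise. Then $E\mapsto S_{k+1}$, using exactly one \Over{} rule.
\end{corollary}

\subsection{Earlier work}
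The connection with the Gray code and the tape rules in Section \ref{sec:tape} are due to savask \cite{savask}. The state variables of Section \ref{sec:vars}, and the idea of following a single increase by $2$ from one empty state to the next, are due to Xu \cite{xu}. For odd $m$, the track of Section \ref{sec:track} restates his analysis. His proof was formalized in Coq by mxdys (see \cite{bb5}); the proofs below have not been formalized. Yuan and Blanchard \cite{yb} observed that an overly large last entry forces halting, and deduced that no regular closed tape language proves nonhalting of the blank-tape run. We know of no earlier classification of general initial states or tapes.

Two further ingredients give the classification. A discrepancy estimate, of the kind familiar from rotor walks \cite{cs}, brings every surviving orbit close to a standard one. The remaining error is then removed exactly, because near a standard orbit the process performs a bubble sort with some extra comparisons. The principle that extra comparisons cannot spoil such a sort goes back to de Bruijn \cite{db}; we prove the version that we need.

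\section{Basics}

\subsection{State variables}\label{sec:vars}
Let $\nu$ be the $2$-adic valuation. For integers $x\ge0$ put $g_0(x):=0$ and
\[
g_j(x):=\#\{1\le r\le x:\nu(r)=j-1\}=\lfloor x/2^{j-1}\rfloor-\lfloor x/2^j\rfloor\qquad(j\ge1).
\]
These functions are nondecreasing, and $g_{j+1}(2x)=g_{j+1}(2x+1)=g_j(x)$ for $j\ge1$. If $H$ is a power of $2$ and $0\le x<H$, then
\begin{equation}\label{eq:g}
g_j(H+x)=g_j(H)+g_j(x),\qquad g_j(H-1)=g_j(H-1-x)+g_j(x).
\end{equation}
We attach three variables to a state.
\begin{itemize}
\item The \textit{capacity} is $K:=2^\ell$.
\item The \textit{counter} $n\in[0,K)$ is the integer whose binary digit of weight $2^{j-1}$ is $(a_j+\dots+a_\ell)\bmod 2$, for $1\le j\le\ell$.
\item The \textit{direction} $\sigma$ is $+1$ if $M$ is odd and $-1$ if $M$ is even.
\end{itemize}
Suppose $a_0\ge0$. If $i$ is the least index of an odd entry, then the lowest $i$ digits of $n$ equal $M\bmod2$ and the next digit does not. This gives the following description of the rules.

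\Incr{} replaces $n$ by $n+\sigma$ and preserves $\sigma$. When it moves the counter between $r-1$ and $r$, the entry it raises is $a_{\nu(r)+1}$. So a run of \Incr{} rules that takes the counter from $n$ to $n'$ adds $|g_j(n')-g_j(n)|$ to $a_j$, for each $j\ge1$.

\Over{} applies exactly when $(n,\sigma)=(K-1,+1)$, and it is always followed by \Zero. One of \Zero{} and \Halt{} applies exactly when $(n,\sigma)=(0,-1)$. Finally, \Zero{} sends $(K,0,-1)$ to $(4K,K-1,-1)$, and \Halve{} sends $(K,n,\sigma)$ to $(K/2,\lfloor n/2\rfloor,-\sigma)$.

The mass grows by $1$ under \Halve{} and \Over{} and is otherwise unchanged. Hence \textit{the parity of $\ell+M$ is invariant}.

\subsection{Phases and rounds}
Cut the sequence of rules after each \Halve, and call the pieces \textit{phases}. A phase is \textit{rising} or \textit{falling} according as it starts with $\sigma=+1$ or $\sigma=-1$. Its \textit{duration} $y$ is the value of $a_0+1$ at its start. Since $M\equiv a_0+n\pmod2$, the number $n+y$ is even at the start of a rising phase and odd at the start of a falling one.

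\begin{lemma}\label{lem:phase}
A phase of duration $y$ that starts at $(K,n,\sigma)$ either ends in \Halt{} or is described by a row of this table.
\begin{center}
\begin{tabular}{c|c|c|c}
$\sigma$ & Condition & Other rules used & Next $(K,n,\sigma)$\\ \hline
$+1$ & $n+y<K$ & none & $(K/2,\ (n+y)/2,\ -1)$\\
$+1$ & $K\le n+y<3K$ & \Over, \Zero & $(4K,\ (3K-n-y-2)/2,\ +1)$\\
$-1$ & $y\le n$ & none & $(K/2,\ (n-y-1)/2,\ +1)$\\
$-1$ & $n<y\le n+K$ & \Zero & $(2K,\ (K+n-y-1)/2,\ +1)$
\end{tabular}
\end{center}
Here ``other'' means other than \Incr{} and the final \Halve. In every phase, including one that halts, \Zero{} and \Over{} occur at most once each.
\end{lemma}
\begin{proof}
The \Halve{} comes after $y$ rules of type \Incr{} or \Zero. The first and third rows are the cases in which all of these are \Incr{} rules. Otherwise a rising phase uses $K-1-n$ \Incr{} rules, then \Over{} and \Zero, and must count down from $2K-1$ for $n+y-K$ more steps. A falling phase uses $n$ \Incr{} rules, then \Halt{} or \Zero, and in the latter case must count down from $K-1$ for $y-n-1$ more steps. Neither countdown touches the two zeros that \Zero{} has just added. So if the counter reaches $0$ while $a_0\ge0$, the process halts.
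\end{proof}

A phase without \Zero{} shortens the list. Thus one of the first $\ell(S)$ phases from $S$ contains \Zero{} or \Halt. After the first phase that contains \Zero, we group the phases into \textit{rounds}. A round is a rising phase, together with the next phase if that one is falling. Let $y$ be the duration of the rising phase. If there is a falling phase, of duration $y'$, put $q:=2y'-y+2$.

\begin{proposition}\label{prop:round}
Every round starts with $n<K/4$. A round that does not halt raises the mass by $2$ and has one of the following types.
\begin{center}
\begin{tabular}{c|c|c}
Type & Condition & Next $(K,n)$\\ \hline
expanding & $n+y\ge K$ & $(4K,\ (3K-n-y-2)/2)$\\
level & $n+y<K$ and $q>n$ & $(K,\ (K+n-q)/4)$\\
contracting & $n+y<K$ and $q\le n$ & $(K/4,\ (n-q)/4)$
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
Compose the rows of Lemma \ref{lem:phase}. As $(n+y)/2+y'$ is odd, the inequality $y'\le(n+y)/2$ is equivalent to $q\le n$. Each type uses either two \Halve{} rules, or one \Halve{} and one \Over, which gives the mass.

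By Lemma \ref{lem:phase}, $n<K/4$ holds after any phase containing \Zero. It remains to consider a contracting round. Its rising phase adds at least $\lfloor y/2\rfloor$ to $a_1$, so $y'>y/2$ and $q>0$. Hence $(n-q)/4<K/16$.
\end{proof}

\section{The speedup}

\subsection{Conventions}
In this section fix $m\ge2$, and put
\[
H:=2^{m-1},\qquad B_m:=(0,2,4,\dots,2^{m-1},0).
\]
Thus $B_m$ has length $m$ and mass $2H-2$, and $B_{2k+1}=S_k$. Let $z=(z_j)_{j\ge0}$ be a finitely supported integer sequence, and write $|z|:=\sum_jz_j$. If $z_j=0$ for $j>m$, then $B_m+2z$ denotes the list of length $m$ obtained by adding $2z_j$ to the entry $a_j$ of $B_m$. When $z_0,z_1\ge0$, define
\begin{equation}\label{eq:F}
F(z)_j:=z_{j+2}+g_{j+1}(z_0)+g_j(z_1)+\delta_{j,m}\qquad(j\ge0).
\end{equation}
The map $F$ is monotone for the entrywise order.

\subsection{Empty states}
As in \cite{xu}, a state is \textit{empty} if the rule that applies to it is \Zero.

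\begin{lemma}\label{lem:F}
Let $E=B_m+2z$ be empty.
\begin{enumerate}
\item If $z_0\ge H$, the process halts before the next \Halve.
\item If $z_0<H$, then after the next \Halve{} a round starts with
\[
K=4H,\qquad n=H-1-z_0,\qquad y=H+2z_1+z_0+1.
\]
It contains an \Over{} if and only if $z_1\ge H$.
\item Let $0\le z_0,z_1<H$. If $F(z)_0<0$, this round is contracting. If $F(z)_0\ge0$, the next empty state after $E$ is $B_m+2F(z)$, and it is reached with two \Halve{} rules and no \Over.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma \ref{lem:phase}, so let $z_0<H$. In what follows $j\ge1$. After \Zero{} we have $n=2H-1$, $a_0=2z_0-1$ and $a_j=g_j(2H-1)+2z_j$. The next $2z_0$ \Incr{} rules add $g_j(2z_0)$ to $a_j$, by \eqref{eq:g}. After the \Halve{} we therefore have $n=H-1-z_0$, $a_0=H+2z_1+z_0$, and
\[
a_j=g_j(H-1)+g_j(z_0)+2z_{j+1}=g_j(n)+2g_j(z_0)+2z_{j+1}.
\]
Since $n+y=2H+2z_1$, this proves (2).

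The last expression for $a_j$ stays valid as the counter rises. In the setting of (3), the second \Halve{} thus leaves
\[
n=H+z_1,\qquad a_0=n+2g_1(z_0)+2z_2=n+2F(z)_0,\qquad a_j=g_j(n)+2g_{j+1}(z_0)+2z_{j+2}.
\]
If $F(z)_0<0$, the round is contracting. Otherwise $n$ \Incr{} rules bring the counter to $0$, with $a_0=2F(z)_0$ and
\[
a_j=2g_j(H)+2g_j(z_1)+2g_{j+1}(z_0)+2z_{j+2}.
\]
Now $2g_j(H)$ equals $2^{m-j}$ for $j<m$ and $2$ for $j=m$. So this state is $B_m+2F(z)$. Its entries are even and its leading entry is positive, so it is empty.
\end{proof}

\subsection{The track}\label{sec:track}
Put $Z^s:=F^s(0)$ for $s\ge0$. We describe these sequences by a walk on the indices.

\begin{definition}
The \textit{track} $p(0),p(1),\dots$ is given by $p(0):=m$ and
\[
p(s+1):=\begin{cases}
p(s)-2 & \text{if } p(s)\ge2,\\
\nu(r)+i & \text{if } p(s)=i\in\{0,1\}\text{ and this is the $r$th visit of $p$ to $i$.}
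\end{cases}
\]
For a finite set $A$ of nonnegative integers, let $z(A)_j:=\#\{s\in A:p(s)=j\}$. The \textit{packing} $\widehat A$ of $A$ is obtained by replacing $A\cap p^{-1}(i)$, for $i=0$ and $i=1$, with the initial segment of $p^{-1}(i)$ of the same size.
\end{definition}

\begin{lemma}\label{lem:pack}
We have $F(z(A))=z(\{0\}\cup(\widehat A+1))$. In particular, $Z^s=z([0,s))$.
\end{lemma}
\begin{proof}
Write $z=z(A)=z(\widehat A)$, and count the $s\in\widehat A$ with $p(s+1)=j$. There are $z_{j+2}$ of them with $p(s)\ge2$. As $\widehat A$ contains exactly the first $z_0$ visits to $0$, there are $g_{j+1}(z_0)$ with $p(s)=0$. Likewise there are $g_j(z_1)$ with $p(s)=1$. The added element $0$ contributes $\delta_{j,m}$. The last claim follows by induction, since $[0,s)$ is its own packing.
\end{proof}

\begin{lemma}\label{lem:track}
Let $\mu:=m\bmod2$. Let $r_0:=0$, and let $r_1<r_2<\cdots$ be the positive integers of odd $2$-adic valuation. The visits of $p$ to $\{0,1\}$ come in this order: for $e=0,1,2,\dots$, first the visits to $\mu$ numbered $r_e+1,\dots,r_{e+1}$, and then the visits to $1-\mu$ with the same numbers. Moreover, with an absolute implied constant,
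\begin{equation}\label{eq:third}
Z^s_i=s/3+O(m+\log(s+2))\qquad(i=0,1).
\end{equation}
\end{lemma}
\begin{proof}
The first visit to $\{0,1\}$ is to $\mu$, at time $\lfloor m/2\rfloor$. After the $r$th visit to $i$, the next visit to $\{0,1\}$ comes $1+\lfloor(\nu(r)+i)/2\rfloor$ steps later. It is to $i$ if $\nu(r)$ is even, and to $1-i$ otherwise. This gives the order.

The delays for $i=0$ and $i=1$ sum to $2+\nu(r)$. So visit number $r_e+1$ to $\mu$ takes place at time
\[
s_e=\lfloor m/2\rfloor+\sum_{r=1}^{r_e}(2+\nu(r))=3r_e+O(m+\log(r_e+2)).
\]
Both $Z^s_0$ and $Z^s_1$ vanish for $s\le s_0$, and both lie in $[r_e,r_{e+1}]$ for $s_e\le s\le s_{e+1}$. Since $r_{e+1}-r_e\le4$, we obtain \eqref{eq:third}.
\end{proof}

\begin{proposition}\label{prop:standard}
Let $s^*$ be the least $s$ with $\max(Z^s_0,Z^s_1)=H$. Then $s^*=3H+O(m)$, and the orbit of $B_m$ passes through $B_m+2Z^s$ after $2s$ \Halve{} rules, for each $s\le s^*$. If $m$ is even, it halts after $2s^*$ \Halve{} rules.
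\end{proposition}
\begin{proof}
The first two claims follow from \eqref{eq:third} and Lemma \ref{lem:F}(3). If $m$ is even, the $H$th visit to $0$ precedes the $H$th visit to $1$, by Lemma \ref{lem:track}. So $Z^{s^*}_0=H$, and Lemma \ref{lem:F}(1) applies.
\end{proof}

\begin{example}
For $m=2$ the track begins $2,0,0$. The empty states in the orbit of $B_2$ are $(0,2,0)$, $(2,2,0)$, $(2,2,2)$ and $(2,2,4)$. The last of these leads to $(0,0,4,4,0)$, where the process halts.
\end{example}

\subsection{Sorting}
Call $s\ge1$ a \textit{gate} if $p(s-1)=p(s)$. This happens exactly when $s-1$ is the time of an odd-numbered visit to $0$ or to $1$. So no two gates are consecutive, and by \eqref{eq:third} the number of gates in $[1,b]$ is
\begin{equation}\label{eq:gates}
\lceil Z^b_0/2\rceil+\lceil Z^b_1/2\rceil=b/3+O(m+\log(b+2)).
\end{equation}
At a gate, $s\in\widehat A$ implies $s-1\in\widehat A$. A set that slides through a gate thus undergoes one pass of bubble sort. The next proposition turns this into an exact merging statement.

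\begin{proposition}\label{prop:sort}
Let $c\ge w\ge0$ be integers, and suppose that $|z|=c$ and $Z^{c-w}\le z\le Z^{c+w}$. If $u\ge0$ and $[c+w,c+u)$ contains at least $w$ gates, then $F^u(z)=Z^{c+u}$.
\end{proposition}
\begin{proof}
Choosing elements of each $p^{-1}(j)$ separately, we find a set $A_0$ with $z(A_0)=z$ and $[0,c-w)\subseteq A_0\subseteq[0,c+w)$. Put $A_{t+1}:=\{0\}\cup(\widehat A_t+1)$. Then $|A_t|=c+t$, and $F^t(z)=z(A_t)$ by Lemma \ref{lem:pack}.

Let $f_t(s):=|A_t\cap[0,s)|$ and $\widehat f_t(s):=|\widehat A_t\cap[0,s)|$. We have
\[
\widehat f_t(s)\ge f_t(s),\qquad f_{t+1}(s+1)=1+\widehat f_t(s).
\]
If $s$ is a gate, then either $s-1\in\widehat A_t$, or else $s\notin\widehat A_t$. So $\widehat f_t(s)$ equals $\widehat f_t(s-1)+1$ or $\widehat f_t(s+1)$, and therefore
\begin{equation}\label{eq:gate}
\widehat f_t(s)\ge\min\{f_t(s-1)+1,\ f_t(s+1)\}.
\end{equation}
Define $\phi(s):=\min\bigl\{c,\ c-w+\#\{\text{gates in }[c+w,s)\}\bigr\}$. We claim that
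\begin{equation}\label{eq:barrier}
f_t(s)\ge\min\{s,\ t+\phi(s)\}\qquad(s,t\ge0).
\end{equation}
For $t=0$, this follows from $[0,c-w)\subseteq A_0$ when $s\le c+w$, and from $f_0(s)=c$ when $s\ge c+w$. The case $s=0$ is trivial. For the induction step it thus suffices to show that $\widehat f_t(s)\ge\min\{s,t+\phi(s+1)\}$. If $s$ is not a gate, then $\phi(s+1)=\phi(s)$, and this is immediate. If $s$ is a gate, then $s-1$ is not, so $\phi(s+1)\le\phi(s-1)+1$. By \eqref{eq:barrier} at time $t$, both terms on the right of \eqref{eq:gate} are then at least $\min\{s,t+\phi(s+1)\}$. This proves the claim.

By hypothesis $\phi(c+u)=c$, so $f_u(c+u)\ge c+u=|A_u|$. Hence $A_u=[0,c+u)$.
\end{proof}

\section{Proof of convergence}

\begin{proposition}\label{prop:converge}
There is an absolute constant $C$ such that every initial state $S$, within $C\ell(S)$ \Halve{} rules, either halts or enters the orbit of some $B_m$ with $m\ge2$.
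\end{proposition}

To prove this, put $L:=\ell(S)$ and $\lambda:=\max\{\lambda_0,3L+7\}$, where $\lambda_0$ is a large absolute integer constant. The argument examines only the first $O(\lambda)$ phases, with an implied constant that does not depend on $\lambda_0$. By choosing $\lambda_0$ last, we ensure that these are among the first $\lambda^2$ phases. We may assume that none of them halts, since otherwise there is nothing to prove. All statements below refer to these phases.

\subsection{Counting increments}

\begin{lemma}\label{lem:size}
We have $M(S)<2^{3L+2}$. Throughout, $M+1\le2^{\lambda-4}$ and $\ell\le\lambda$.
\end{lemma}
\begin{proof}
Number the phases from $0$, and let $j\le L$. The entry $a_j$ of $S$ arrives at index $0$ at the start of phase $j$, without having decreased. By Lemma \ref{lem:phase}, that phase has $K\le2^{L+2j}$ and $y<3K$. Summing over $j$ gives $M(S)<2^{3L+2}$. The mass grows by at most $2$ per phase, so $M+1\le2^{3L+2}+2\lambda^2\le2^{\lambda-4}$.

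Before the first round the length is at most $L+3$, and that round starts with length at most $L+2$. An expanding round has $y\ge K-n>3K/4$, so the next round starts with capacity $4K<8(M+1)\le2^{\lambda-1}$. Hence every round starts with length at most $\lambda-1$. Within a round, the length exceeds the larger of its initial and final values by at most $1$.
\end{proof}

\begin{lemma}\label{lem:balance}
Consider a round that starts after the first $L+1$ phases, with mass $M$. Then $|y-M/2|\le7\lambda$, and $|q-M/2|\le7\lambda$ whenever $q$ is defined.
\end{lemma}
\begin{proof}
Follow one entry of the list while its index $j$ is positive, and let $D:=a_j-\sum_{i>j}a_i$. A run of \Incr{} rules changes $D$ by the number of odd multiples of $2^{j-1}$ in some interval, minus the number of even multiples there. This is at most $1$ in absolute value. Each of \Zero{} and \Over{} changes $D$ by at most $1$. A phase contains at most two such runs, so it changes $D$ by at most $4$.

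After $L+1$ phases, all the original entries have been deleted. Any later entry is created with $D=0$, and reaches index $0$ within $\lambda$ phases. At that moment $D=2a_0-M$. So each later phase has duration within $2\lambda+1$ of half its initial mass. This gives the bound on $y$, and also $|q-M/2|\le3(2\lambda+1)+3\le7\lambda$.
\end{proof}

\subsection{Settling the length}
Let $T>3$ be an absolute integer constant, to be chosen below, and put $\varepsilon:=(T+7)\lambda$.

\begin{lemma}\label{lem:settle}
Among the first $O(\varepsilon)$ rounds there are $(T-3)\lambda$ consecutive level rounds. Their common capacity $K^*$ and their initial masses $M$ satisfy $M/2\ge K^*/4+4\varepsilon$, and $K^*\ge8$.
\end{lemma}
\begin{proof}
The quantity $M/2$ grows by exactly $1$ per round. So after $O(\varepsilon)$ rounds, and beyond the first $L+1$ phases, some round starts with $Y:=M/2\ge32\varepsilon$ at distance at least $4\varepsilon$ from every power of $2$. Consider the $T\lambda$ rounds beginning with this one. By Lemma \ref{lem:balance}, they all have $|y-Y|\le\varepsilon$ and $|q-Y|\le\varepsilon$.

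The capacities at which rounds start differ by factors that are powers of $4$. Let $K^*$ be the member of this geometric progression with $K^*/4<Y<K^*$. Then
\[
K^*/4<y,\,q<K^*,\qquad Y\ge K^*/4+4\varepsilon,\qquad \Delta:=K^*-Y\ge4\varepsilon.
\]
We apply Proposition \ref{prop:round}, writing $n'$ for the counter at the start of the next round.

If $K<K^*$, then $y>K$, and the round is expanding.

If $K>K^*$, then $n+y<K/2$, so the round is not expanding. When $K\ge16K^*$, a level round gives $n'\ge(K-q)/4>K^*$, so the next round is contracting. When $K=4K^*$, a level round gives
\[
K/4-n'=(q-n)/4<(K/4-n)/4.
\]
As $K/4-n$ is a positive integer, at most $\lambda/2$ such rounds can occur in a row. The contracting round that follows them ends at capacity $K^*$, with $n'<(K^*-q)/4\le(\Delta+\varepsilon)/2$.

If $K=K^*$, then $n<K^*/4<q$, so the round is not contracting. If it is level, then $n<K^*-y\le\Delta+\varepsilon$, and again $n'=(K^*+n-q)/4\le(\Delta+\varepsilon)/2$. Conversely, if $n\le(\Delta+\varepsilon)/2$, then
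\[
n+y\le K^*-\Delta/2+3\varepsilon/2<K^*,
\]
and the round is level.

Thus, once a level or contracting round has ended at capacity $K^*$, all the remaining rounds under consideration are level. Since $\ell\le\lambda$, this takes at most $\lambda/2$ expanding rounds, $\lambda$ rounds with $K\ge16K^*$, and $\lambda/2+1$ further rounds. The total is at most $3\lambda$.
\end{proof}

\subsection{Endgame}

\begin{proof}[Proof of Proposition \ref{prop:converge}]
In this proof, implied constants do not depend on $T$. Write $K^*=2^{m+1}=4H$. Each round supplied by Lemma \ref{lem:settle} contains exactly one empty state, and that state has length $m$. Denote these states by
\[
E^t=B_m+2z^t\qquad(0\le t<(T-3)\lambda),
\]
and put $c_t:=|z^t|$. The mass of $E^t$ is $2H-2+2c_t$, so $c_{t+1}=c_t+1$ and $4\varepsilon\le c_t\le2^{\lambda-4}$. We ignore the last $E^t$, so that each is followed by a level round. Lemma \ref{lem:F} then gives $z^t_0,z^t_1<H$.

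The round following $E^t$ has $y,q=H+c_t+O(\lambda)$, by Lemma \ref{lem:balance}. Substitute the values of $n$ and $y$ from Lemma \ref{lem:F}(2), and use $n'=(4H+n-q)/4$. This yields
\[
2z^t_1+z^t_0=c_t+O(\lambda),\qquad z^{t+1}_0=(c_t+z^t_0)/4+O(\lambda).
\]
The second relation says that $z_0^{t+1}-c_{t+1}/3=(z^t_0-c_t/3)/4+O(\lambda)$. The initial error is at most $2^\lambda$, so
\[
z^t_i=c_t/3+O(\lambda)\qquad(t\ge\lambda,\ i=0,1).
\]
By \eqref{eq:third}, we also have $Z^s_i=s/3+O(\lambda)$ for $0\le s\le2^\lambda$. Hence there is an integer $w=O(\lambda)$ such that
\begin{equation}\label{eq:sandwich}
Z^{c_t-w}_j\le z^t_j\le Z^{c_t+w}_j
\end{equation}
for $t\ge\lambda$ and $j=0,1$. Here we take $T$ large enough that $w\le4\varepsilon\le c_t$. In particular $z^t_1\ge0$, so Lemma \ref{lem:F}(3) gives $z^{t+1}=F(z^t)$ for $t\ge\lambda$.

At $t=\lambda$, the inequalities \eqref{eq:sandwich} also hold for every $j\ge2\lambda$, because all three terms vanish. By \eqref{eq:F}, if they hold at time $t$ for the indices $0$, $1$ and $j+2$, then they hold at time $t+1$ for the index $j$. So at $t=2\lambda$ they hold for all $j$.

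Put $c:=c_{2\lambda}$. By \eqref{eq:gates}, there is $u=4w+O(\lambda)$ such that $[c+w,c+u)$ contains at least $w$ gates. Choose $T$ so large that $t:=2\lambda+u<(T-3)\lambda-1$. Proposition \ref{prop:sort} gives $z^t=Z^{c_t}$. Since $z^t_0,z^t_1<H$, we have $c_t<s^*$, and so $B_m\mapsto E^t$ by Proposition \ref{prop:standard}. With $T$ now fixed, we have examined $O(\lambda)=O(L)$ phases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $S$ enters the orbit of $B_m$, as in Proposition \ref{prop:converge}. The parity invariant gives $m\equiv\ell+M\pmod2$. If $m$ is even, $B_m$ halts by Proposition \ref{prop:standard}. If $m=2k+1$, then $B_m=S_k$, which lies in the orbit of $S_1$ and leads to every later $S_{k'}$, by Theorem \ref{thm:xu}. This proves (1), (2) and the criterion.

To decide halting, check the parity and, if it is odd, run $C\ell+1$ phases. Each phase consists of at most two runs of \Incr{} rules and at most three other rules, and the effect of a run is computed directly from the functions $g_j$. The lists involved have $O(\ell)$ entries, each at most $M+O(\ell)$. So the computation takes polynomial time.
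\end{proof}

\begin{remark}\label{rem:sharp}
For odd $\ell\ge3$, replace the leading $0$ of $B_\ell$ by $2^{3\ell+2}$. The resulting state follows the same rules as $B_\ell$ for $\ell$ phases, until the altered entry reaches index $0$. It then halts, by the first part of the proof of Lemma \ref{lem:size}. So $C\ell$ cannot be replaced by $o(\ell)$ in Theorem \ref{thm:main}(2).
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:box}]
Put $m=2k+1$ and $E=B_m+2z$. Then $z_0=z_m=0$, and $0\le z_j\le H/2^j$ for $1\le j<m$. The number $H/2$ has odd valuation, so it equals some $r_e$. Let $b:=s_e=3H/2+O(m)$, as in the proof of Lemma \ref{lem:track}. Then $Z^b_1=H/2$. The descents of the track after its $r$th visits to $0$ and to $1$ together cover every index in $[2,\nu(r)+1]$. Summing over $r\le H/2$ gives $Z^b_j\ge H/2^j$ for $2\le j<m$. Thus $0\le z\le Z^b$.

By monotonicity, $0\le F^t(z)\le Z^{b+t}$. For $t\le H$, the coordinates $0$ and $1$ of $Z^{b+t}$ are at most $5H/6+O(m)<H$. So by Lemma \ref{lem:F}(3), $E$ reaches $E':=B_m+2F^H(z)$ with $2H$ \Halve{} rules and no \Over. As $2H>Cm$ for large $k$, the state $E'$ is in the orbit of $S_1$. Its mass lies strictly between those of $S_k$ and $S_{k+1}$, so $S_k\mapsto E'\mapsto S_{k+1}$.

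The rounds following $E'$ and $S_{k+1}$ have capacities $4H$ and $16H$, so an \Over{} occurs between these states. By Theorem \ref{thm:xu}, there is only one.
\end{proof}

\section{Proof for arbitrary tapes}\label{sec:tape}

Two points remain. The machine does not follow the list process exactly when the list has interior zeros, and a general tape does not encode a list at all.

\subsection{Tape rules}
Write $U\hr V$ when the machine is in state \textsf{B} on the first symbol of $V$, and $U\hl V$ when it is in state \textsf{C} on the last symbol of $U$. From any configuration, the machine halts or reaches one of these two states within two steps. After that its run splits into the following \textit{moves} \cite{savask}, each of at most five steps:
\begin{align*}
&\text{(R1)}\ \ \hr0\to\hl0, &&\text{(L1)}\ \ 1\hl\to\hl1,\\
&\text{(R2)}\ \ \hr10\to10\hr, &&\text{(L2)}\ \ 010\hl\to\hl010,\\
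&\text{(R3)}\ \ \hr110\to101\hr, &&\text{(L3)}\ \ 110\hl\to101\hr,\\
&\text{(R4)}\ \ \hr111\to\text{halt}, &&\text{(L4)}\ \ 00\hl\to11\hr.
\end{align*}
Every nonhalting move preserves the parity of the number of $1$s.

\begin{lemma}\label{lem:time}
A run that stays inside an interval of $N$ cells has $O(N^3)$ steps.
\end{lemma}
\begin{proof}
Number the cells $1,\dots,N$, and sum the positions of the $1$s among them. This sum is at most $N^2$. No move lowers it, and (L3) and (L4) raise it. Between two such moves the head sweeps right once and left once, which takes $O(N)$ steps.
\end{proof}

For a state $S$ with $a_0\ge0$, put
\[
W(S):=(10)^{a_\ell}\,1\,(10)^{a_{\ell-1}}\,1\cdots1\,(10)^{a_0}.
\]
This word contains $\ell+M$ ones. If \Halt{} does not apply to $S$, let $S^+$ be the result of applying \Incr, or \Zero, or \Over{} and then \Zero, as the case may be, followed by \Halve{} if $a_0(S)=0$.

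Call $S$ \textit{tidy} if the zeros among $a_\ell,\dots,a_1$ form an initial segment of that list. Inspection of the rules shows that they preserve tidiness.

\begin{lemma}\label{lem:simulate}
Let $a_0(S)\ge0$ and $M(S)>0$, and start the machine at $0^\infty W(S)\hr0V$, with $V$ arbitrary. If \Halt{} applies to $S$, the machine halts. Otherwise it either halts or reaches
\[
0^\infty W(S^+)\hr0V\quad\text{if }a_0(S)>0,\qquad\qquad 0^\infty W(S^+)\hr V\quad\text{if }a_0(S)=0,
\]
and it does reach this configuration if $S$ is tidy. In all cases $V$ is neither read nor moved. The left end of the word stays fixed for \Incr, and moves by at most five cells otherwise.
\end{lemma}
\begin{proof}
After (R1), the head passes leftwards over the separating $1$s and over the even blocks, since $1010\hl\to\hl1010$. Let $i$ be the least index of an odd entry, or $i=\ell$ if there is none. Put $X:=1(10)^{a_{i-1}}\cdots1(10)^{a_0}$, which is empty if $i=0$. The machine turns around and arrives at
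\[
\begin{array}{ll}
\cdots(10)^{a_{i+1}+1}1(10)^{a_i-1}\hr X0V & \text{in the case of \Incr},\\
0^\infty11(10)^{a_\ell}\hr X0V & \text{in the case of \Zero{} or \Halt},\\
0^\infty11101(10)^{a_\ell}\hr X0V & \text{in the case of \Over}.
\end{array}
\]
The first line uses (L3), and the second uses (L4). The third uses
\[
0^510\hl\to0^4\hl010\to0011\hr010\to00\hl11010\to11\hr11010\to11101\hr10.
\]
If $i=0$ we are done. Otherwise the block just left of the head lacks one copy of $10$. For $b\ge1$ we have $\hr1(10)^b\to10\,1(10)^{b-1}\hr$, which passes this deficit to the next block. If $a_{i-1},\dots,a_1$ are all positive, the deficit therefore ends in the last block when $a_0>0$. When $a_0=0$ it is removed by $\hr10V\to10\hr V$. Both outcomes are as claimed. This covers every tidy $S$ to which \Halt{} does not apply.

Otherwise let $j\in[1,i)$ be largest with $a_j=0$. On reaching the separator before that block, the head faces $111$ and halts, unless $j=1$ and $a_0=0$. In that case $\hr110V\to101\hr V$ gives the claimed configuration. If \Halt{} applies, then $M>0$ forces $\ell\ge2$, so $j=\ell-1$. The exceptional case would then be $S=(0,0,0)$, which is excluded.
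\end{proof}

From the blank tape, the machine reaches $0^\infty W(0,0,1)\hr0^\infty$. The state $(0,0,1)$ is tidy, and
\[
(0,0,1)\mapsto(2,0)\mapsto(1,2,0)\mapsto(0,2,2,0)\mapsto S_1.
\]
So the blank-tape run passes through $0^\infty W(S)\hr0^\infty$ for every state $S$ produced by a \Halve{} in the orbit of $S_1$.

\subsection{Absorbing the input}

\begin{proposition}\label{prop:absorb}
From a configuration of size at most $N$, and using $O(N)$ cells, the machine either halts or reaches $0^\infty W(S)\hr0^\infty$ for some state $S$ with $M(S)>0$.
\end{proposition}
\begin{proof}
We may assume that the control state is \textsf{B} or \textsf{C}, and that the head and all $1$s lie in $[1,N]$. We record the position of the head only between moves.

Consider first the run up to the first move (L4) made with no $1$ to the left of the head, or the entire run if there is no such move. Before that move, no $1$ appears left of cell $1$, and so the head stays in cells $\ge-1$.

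To bound the head on the right, call a pair of adjacent $0$s a \textit{gap}. No move creates a gap. If a move takes the head from a cell $\le x$ to a cell $>x$, then $x$ belongs to the word $10$, $101$ or $11$ that this move leaves behind. Hence $(x-1,x)$ is never a gap afterwards. Now (L4) with the head at $x$ requires and destroys the gap $(x-1,x)$. Unless it is the very first move, the preceding move began to the right of $x$. So (L4) occurs only with $-1\le x\le N$, and at most once for each $x$. The tape therefore holds $O(N)$ ones. If the head reaches a cell $R>N$, there is no gap in $[N-1,R-1]$, so that interval holds at least $(R-N)/2$ ones. Thus $R=O(N)$.

By Lemma \ref{lem:time}, this part of the run is finite. Unless it halts, it ends at $0^\infty11\hr V$ for some $V$. If $V$ begins with $1$, the next move is (R2), (R3) or (R4). If $V=0V'$, the machine goes on to $0^\infty11101\hr V'$. So, using $O(N)$ cells, the machine halts or reaches a configuration of the form $0^\infty W(S)\hr V$ with $M(S)>0$. Let $b$ be the position of the rightmost $1$ at this moment.

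If the head now reads $1$, then the machine halts, or (R2) or (R3) advances the head, keeping this form and the left end of the word. If the head reads $0$, we apply Lemma \ref{lem:simulate} through one phase of $S$. The machine then halts, or returns to this form with the head one cell further right. In either case the left end moves by $O(1)$ cells, by the last sentence of Lemma \ref{lem:phase}. None of this alters the cells ahead of the head. So after $O(N)$ repetitions, the machine has halted or its head has passed $b$, with only $0$s ahead of it.
\end{proof}

\subsection{The cubic bound}

\begin{proof}[Proof of Theorem \ref{thm:tape}]
By Proposition \ref{prop:absorb}, we may pass to $0^\infty W(S)\hr0^\infty$ with $\ell(S)$ and $M(S)$ both $O(N)$. By Lemma \ref{lem:simulate}, the machine follows the orbit of $S$ for as long as it runs, and it halts if that orbit does. Each phase uses $O(1)$ new cells. By Proposition \ref{prop:converge}, after $O(N)$ phases the machine has halted, or else it displays a state $S'$ produced by a \Halve{} in the orbit of some $B_m$.

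If $m$ is odd, this configuration is a translate of one in the blank-tape run, and so the machine never halts. If $m$ is even, then $2^m-2\le M(S')=O(N)$, and by Proposition \ref{prop:standard} the machine halts within $O(N)$ further phases. In every case $O(N)$ cells have been used, and Lemma \ref{lem:time} gives (1).

For (2), the first step either halts or leads to state \textsf{B} with an even number of $1$s. The moves preserve this parity, so the state $S$ above has $\ell+M$ even. It halts by Theorem \ref{thm:main}(1).

For (3), the upper bound follows from (1). For the lower bound, start at $0^\infty W(B_m)\hr0^\infty$, where $m$ is the largest even integer for which this configuration has size at most $N$. Then $H=2^{m-1}=\Theta(N)$. Since $B_m$ is tidy, the machine follows its whole orbit and then halts. By Proposition \ref{prop:standard} and Lemma \ref{lem:F}(2), the orbit contains $3H+O(m)$ complete rising phases, each starting with $a_0\ge H$. For each \Incr{} the head crosses the last block, which takes at least $a_0$ steps. Each of these phases thus takes at least $H^2/2$ steps, and the run has $\Omega(N^3)$ steps.
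\end{proof}

\end{document}
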